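# Loop-free self-stabilizing minimum spanning trees: run Prim's algorithm in place

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blin, Potop-Butucaru, Rovedakis and Tixeuil showed that an anonymous rooted network of unknown size has a self-stabilizing minimum spanning tree (MST) protocol that uses O(log n) bits per node and keeps a spanning tree while the edge weights change. We give a short, self-contained proof. Our protocol runs Prim's algorithm over and over, directly on the parent pointers in use. Loop-freedom is a one-step invariant, and the stabilization time improves from O(mn) to O(nD) rounds, where D is the eccentricity of the root.

## 1. Introduction

**Previous proofs.** The original protocol [1] improves a spanning tree by swapping edges along fundamental cycles. It must label the tree, find each cycle, reverse a path, repair distances, and recover from labels that its own swaps invalidate. The arXiv version has eight rules, thirty predicates and macros, and thirteen lemmas. It also imports three protocols, for loop-free tree construction, token circulation and labelling. It takes O(mn) rounds once a spanning tree exists.

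The most modular later route is the transformer of [2]. It composes a self-stabilizing tree protocol with a six-rule loop-free breadth-first search (BFS) protocol, whose proof rests on [3] and whose time bound is O(n²). This route still needs a self-stabilizing MST protocol with O(log n) bits. Korman, Kutten and Masuzawa [4] give one that takes only O(n) time, but it is built on an elaborate verification scheme. The protocols of [5] and [6] use O(log² n) bits.

**What is new.** We prove the result of [1], that a protocol with all these guarantees exists, in the same model and with a different protocol. We do not analyse the original rules. Our protocol has four rules and three commands. The proof has five short lemmas and imports no protocol or theorem.

The simplification comes from one observation. Prim's algorithm only ever points a node at a node whose path to the root is already settled, so it can overwrite the tree in use without breaking it. We need no fundamental cycles, labels, path reversals, MST verification, or separate layer for switching trees.

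**Credit.** The ingredients are classical:

- the Jarník–Prim algorithm [7], and pointers leading to the best edge [8];
- the minimum-plus-one BFS rule [9];
- three-state waves with cleaning [10];
- stabilization by repeated recomputation (see [11]);
- ranks that decrease towards the root [3, 12];
- updating routes in the order of the new tree [13].

The contribution is their combination and the resulting proof.

## 2. Model and theorem

The model is that of [1]. The network is a connected graph with n ≥ 2 nodes, m edges, and positive weights w, which need not be distinct. Nodes have no identifiers and know no bound on n. One node r is the root. Let D be the largest hop distance from r, so D ≤ n − 1 ≤ m.

A node reads its own variables, its neighbours' variables and the weights of its edges. It orders its neighbours by port number. As in [1], it can tell whether a neighbour's pointer designates it.

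The initial configuration is arbitrary. In a *step*, an adversary picks a nonempty set of enabled nodes. They move simultaneously, each reading the configuration before the step. Weights may change between steps. The adversary is weakly fair: a node that stays enabled eventually moves.

A *round* is a shortest segment, from a given time, in which every node moves or is at some point disabled. A round that starts later cannot end earlier, so round bounds for successive stages add up.

Each node v ≠ r has a *parent* $p_v$, which is its output, and a *rank* $h_v\in\mathbb N\cup\{\infty\}$. The root has the constant rank 0. A node is *marked* if its rank is finite. A configuration is **safe** if:

- **(S1)** the parent pointers form a spanning tree, that is, they lead from every node to r;
- **(S2)** $h_{p_v}<h_v$ for every marked v ≠ r.

Any spanning tree is safe if the ranks are its depths, which corresponds to the parent and distance variables assumed in [1]. It is also safe if all non-root ranks are ∞. All other variables may be corrupt. Section 7 shows that (S1) alone cannot suffice for any protocol.

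A configuration is **legitimate** if it is safe, its tree is an MST, and no execution from it with the current weights changes a parent.

**Theorem.** There is a deterministic protocol with the following properties.

1. **Loop-freedom.** Every step and every weight change preserves safety. Every execution becomes safe within O(nD) rounds, even if the weights keep changing.
2. **Self-stabilization.** With fixed weights, every execution becomes legitimate within O(nD) rounds and stays so. Every MST is the tree of some legitimate configuration.
3. **Space.** A node stores three port numbers, one weight, O(1) further bits and two counters. After O(nD) rounds all finite counter values are below n. They are always below K + n, where K is the largest finite initial counter value.

Counting a weight as O(log n) bits, as [1] does, the memory is O(log n) bits per node. Part 2 also bounds the recovery time after any sequence of weight changes.

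## 3. Prim's algorithm in place

Parents and ranks change only through two operations.

- **Attach.** An unmarked node v picks a marked neighbour u and sets $p_v:=u$ and $h_v:=h_u+1$.
- **Release.** A marked node v ≠ r with no marked neighbour of larger rank sets $h_v:=\infty$. It keeps its parent.

**Lemma 1.** Simultaneous operations by distinct nodes preserve safety, provided no node attaches to a node that is being released.

*Proof.* Let M be the set of nodes marked before the step, and J the set of nodes that attach. The pointers of M do not change, and by (S1) and (S2) they lead to r inside M. The new pointers of J go into M. Every other node follows its old path until it first meets M ∪ J. This gives (S1).

Let v ≠ r be marked after the step, with parent u. If v ∈ J, then $h_u$ is unchanged by the proviso, and $h_v=h_u+1$. If v ∈ M, then $h_u<h_v<\infty$ held before the step. So u could neither attach nor be released, and both ranks are unchanged. This gives (S2). ∎

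An *offer* of an unmarked node v is an edge vu with u marked. Its *key* is (w(vu), 0) if $u=p_v$, and (w(vu), 1) otherwise. Keys are compared lexicographically, so ties favour the current tree. An attachment is *greedy* if it uses an offer of least key in the whole network.

**Lemma 2.** Fix the weights.

(a) Starting with only r marked, n − 1 successive greedy attachments produce an MST.

(b) In a safe configuration whose tree is an MST, a greedy attachment changes no parent.

*Proof.* Let M be the marked set, e a lightest edge leaving M, and T an MST. The path in T between the ends of e contains an edge e′ leaving M, possibly e itself. Then T − e′ + e is a spanning tree and w(e) ≤ w(e′). Since T is minimum, w(e′) = w(e) and T − e′ + e is an MST.

(a) The edges chosen earlier lie inside M, so e′ is not one of them. By induction, the chosen edges always lie in some MST.

(b) Take T to be the current tree and write $e'=xp_x$. Parents of marked nodes are marked, so x is the unmarked end. Thus e′ is an offer with key (w(e), 0). Every offer of least key therefore has second entry 0. ∎

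It remains to make the network repeat two phases: release all non-root nodes, then attach them greedily one at a time.

## 4. The protocol

The root issues commands over a BFS *control tree*, which depends on neither the weights nor the parents. Besides $p_v$ and $h_v$, a node v has:

- a distance $d_v\in\mathbb N$ and a neighbour $f_v$, its *caller*;
- a status $s_v$ ∈ {idle, busy, done};
- a command $c_v$ ∈ {scan, join, peel};
- a key $k_v$ (possibly ∞), the source $t_v$ of that key, and a bit $b_v$.

The root has no caller, and $d_r=0$ is constant. The *callees* of v are its neighbours x with $f_x=v$. A node v ≠ r is *called* when its caller is busy. The root is called when it is not done.

**Rules.** A node is enabled if some guard below holds, and it moves by executing the first such rule. Formally this is a single if–else action, so fairness to nodes and fairness to actions coincide.

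| Rule | Guard | Action |
|---|---|---|
| Tree | v ≠ r and $(d_v,f_v)\ne(d_u+1,u)$, where u is the first neighbour with least $d_u$ | $(d_v,f_v):=(d_u+1,u)$ |
| Clear | v is not called and not idle | become idle |
| Start | v is called and idle, and all its callees are idle | become busy and choose $c_v$ |
| Finish | v is called and busy, and all its callees are done | become done and execute $c_v$ |

**Executing a command.**

- **scan.** Set $k_v$ to the minimum of the keys of v's offers and the values $k_x$ of its callees, with min ∅ = ∞. If it is finite, record a source of the minimum in $t_v$, as "offer to u" or "callee x". Break ties in any fixed order.
- **join.** If $t_v$ is "offer to u", v is unmarked, u is marked and $c_u\ne$ peel, then attach to u.
- **peel.** Release v if Release is allowed. Then set $b_v$ to true exactly when v is a marked non-root node or some callee x has $b_x$ true.

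**Choosing a command.** A node v ≠ r copies its caller's command, except that it replaces join by scan unless $t_{f_v}$ is "callee v". The root chooses as follows.

| Previous $c_r$ | New $c_r$ |
|---|---|
| peel | peel if $b_r$ is true, otherwise scan |
| scan | join if $k_r<\infty$, otherwise peel |
| join | scan |

A node u is released only when $c_u$ = peel, and is attached to only when $c_u\ne$ peel. So the proviso of Lemma 1 holds in every step, however corrupt the control variables are.

## 5. The control layer

No guard mentions a weight, parent, rank or command. This section therefore holds whatever those do.

**Lemma 3.** After D + 2 rounds, rule Tree is disabled forever and the callers form a BFS tree rooted at r.

*Proof.* Let δ(v) be the hop distance from v to r. We claim that at all times after i rounds,

$$\min(d_v,i)=\min(\delta(v),i)\quad\text{for all }v.$$

This is trivial for i = 0 and for v = r. Suppose it holds for i. From then on, the value $y=1+\min_u d_u$ that Tree proposes at v ≠ r satisfies

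$$\min(y,i+1)=1+\min(\delta(v)-1,i)=\min(\delta(v),i+1).$$

Since Tree has priority, $d_v$ holds such a value at some point of round i + 1. It takes only such values afterwards, which proves the claim.

Taking i = D + 1 gives d = δ. One more round fixes the callers. ∎

From now on the control tree is final. Its height is D.

**Lemma 4.** The root executes Finish at least once in any 3D + 4 rounds.

*Proof.* First, no node stays idle and called for two rounds. Its callees are not called, so after one round they are idle and remain so. The node then Starts within the second round.

Next, no node of height j in the control tree stays busy for 3j + 1 rounds. While it is busy, its callees are called, so they can only advance from idle to busy to done. By the first paragraph and induction on j, all its callees, if any, are done after 2 + (3(j − 1) + 1) = 3j rounds. The node is then enabled for Finish or Clear until it moves, which takes at most one more round.

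So the root goes from done to idle within one round, from idle to busy within two, and from busy to done within 3D + 1. ∎

A *session* of a node is an interval from one of its Starts to its next move, provided that move is a Finish. A *wave* is a session of the root. Every Start of the root opens a wave, since a busy root is called. A configuration is *quiet* if the control tree is final and no node is busy.

**Lemma 5.** Every wave ends in a quiet configuration. After a quiet configuration, all Starts and Finishes occur in waves. In each of these waves every node Starts once and Finishes once, and each non-root node does both strictly between its caller's Start and Finish.

*Proof.* Consider a session of v and a callee x. When v Starts, x is idle and not called, hence disabled. While v is busy, x cannot Clear. When v Finishes, x is done and called, hence disabled. So x makes exactly two moves in between, and they form a session. A wave thus gives each node a session, nested in that of its caller.

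A non-root node can become busy only while its caller is busy. By induction on depth, no node is busy again in the wave after its session. So the wave ends in a quiet configuration.

For the same reason, a quiet system stays quiet until the root Starts. In the wave that follows, by induction on depth, no node is busy before its session. ∎

## 6. Proof of the theorem

By Lemmas 3–5, a quiet configuration occurs within (D + 2) + 2(3D + 4) rounds. After it, waves follow each other forever, at least one ending in any 3D + 4 rounds. Name each of these waves by the root's command. By Lemma 5, a peel or scan wave executes that command once at every node, callees first.

**Peel waves.** A peel wave attaches nobody. If some non-root node is marked, then every such node of largest rank is released. At the end, $b_r$ is true exactly when some non-root node is still marked. So a *peel phase*, meaning a maximal run of peel waves, has at most n − 1 waves and ends with only r marked.

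**Scan and join waves.** A scan wave changes no parent or rank. By induction from the leaves, it sets $k_v$ to the least key read in the control subtree of v. The graph is connected and r is marked, so $k_r=\infty$ exactly when all nodes are marked. In that case a peel phase follows.

Otherwise the sources t lead from r down the control tree to a node v with $t_v$ = "offer to u", an offer read with key $k_r$. The next wave passes join along exactly this path, and all other nodes scan. So only v can attach. It does attach, because v is unmarked, u is marked, and $c_u$ is scan or join. If the weights are fixed, this attachment is greedy.

So a *growth phase*, in which scan and join waves alternate starting with a scan, has at most 2n − 1 waves and ends with all nodes marked.

**Convergence.** The first wave after the quiet configuration may be a join based on corrupt data. Apart from that wave, peel and growth phases alternate. Within 5n waves, and so within O(nD) rounds in total, the system completes a growth phase that began with only r marked. Call the resulting configuration C.

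In that phase each non-root node attached once, to a node marked earlier, and took that node's rank plus one. So C is safe and quiet, and all its nodes are marked. This did not require fixed weights. Safety does not mention the weights and is preserved by Lemma 1, so **part 1** follows.

If the weights are fixed, the tree of C is an MST by Lemma 2(a).

**Closure.** Fix the weights. Consider any safe, quiet configuration in which all nodes are marked and the tree is an MST. An initial join wave attaches nobody, since all nodes are marked. Every later attachment is greedy. By Lemmas 1 and 2(b) and induction, no parent ever changes. So the configuration is legitimate, as is every configuration reachable from it.

This applies to C. It also applies to any given MST, with ranks equal to depths, the final control tree, and all nodes idle. This proves **part 2**.

**Space.** The port numbers are in p, f and t, the weight is in k, and the counters are d and h. Rule Tree preserves the inequalities $d_v\le K+\delta(v)$, and eventually $d_v=\delta(v)<n$.

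As in the proof of Lemma 1, a node that has attached keeps $h_v=h_{p_v}+1$ for as long as it stays marked. Follow parents from any marked node. The ranks drop by one at each hop, so the nodes are distinct, until we reach a node that has been marked since the start. Hence finite ranks stay below K + n. The same argument, started when only r is marked, shows that they stay below n from then on. This proves **part 3**. ∎

## 7. Why the invariants involve more than the pointers

Our safe and legitimate sets constrain auxiliary variables, as the definitions in [1] permit. The following example, which the proof does not use, shows that this is unavoidable.

Take a cycle r, a, b, v with a pendant path v, y, z. Let w(vr) = 3 and w(ra) = 2, and let all other weights be 1. Suppose some protocol goes from the tree a→b→v→r to the MST v→b→a→r through spanning trees, with one node moving per step. Each change of parent shifts the missing cycle edge by one place in the list ra, ab, bv, vr. So both of the following moves occur.

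- Node v switches from r to b while b→a→r. Just before this move, add an edge az and set $p_a:=z$. The pointers b→a→z→y→v→r still form a spanning tree, and v sees no difference. Its move now closes a cycle.
- Node a switches from b to r. Just before this move, lower w(vr) to 1. The current tree is now the unique MST, and a sees no difference. Its move abandons that MST.

Hence no loop-free MST protocol for general networks preserves either "the pointers form a spanning tree" or "the pointers form an MST" when all its other variables are arbitrary.
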